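\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Persistence exponents of Gaussian AR(1)-processes:\\ a series for the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_\rho$ be the persistence exponent of the Gaussian AR(1)-process $X_n=\rho X_{n-1}+\xi_n$. Aurzada and Kettner expanded $\lambda_\rho$ in powers of $\rho$ for $|\rho|<1/3$. They asked for the radius of convergence and for an expansion when $\rho\le-1$. We prove that a single power series in $2\rho/(1+\rho^2)$ represents $\sqrt{1+\rho^2}\,\lambda_\rho$ for every $\rho<1$, that is, whenever the persistence probabilities decay exponentially. This series has radius of convergence exactly $1$. We also show that the original series has radius larger than $5/6$, and that $\lambda_\rho$ extends holomorphically to the whole left half-plane.
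\end{abstract}

\noindent\textbf{Keywords.} analytic continuation; autoregressive process; eigenvalue problem; Lee--Yang property; persistence; perturbation theory

\section{Introduction}

Persistence problems ask how unlikely it is that a stochastic process keeps its sign for a long time. For a real sequence $(X_n)_{n\ge0}$ one studies the decay of
\[p_N:=\PP(X_0\ge0,\dots,X_N\ge0),\qquad N\to\infty.\]
The physical background is surveyed in \cite{BMS} and the mathematical literature in \cite{AS}. For Markov chains the rate of decay is typically an eigenvalue of the killed transition operator, but this eigenvalue can rarely be computed.

This paper concerns the Gaussian autoregressive process
\[X_n=\rho X_{n-1}+\xi_n,\qquad n\ge1,\]
where $\rho\in\R$ and $X_0,\xi_1,\xi_2,\dots$ are independent standard normal variables. Its persistence exponent is
\[\lambda_\rho:=\lim_{N\to\infty}p_N^{1/N}.\]
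Since $\lambda_\rho=1$ for $\rho\ge1$, the range of interest is $\rho<1$. The main theorem of Aurzada and Kettner \cite[Theorem 2]{AK} states that
\begin{equation}\label{eq:K}
\lambda_\rho=\sum_{n=0}^\infty K_n\rho^n=\frac12+\frac{\rho}{\pi}+\Big(\frac1\pi-\frac2{\pi^2}\Big)\rho^2+\cdots
\end{equation}
for $|\rho|<1/3$. They compute the $K_n$ by an explicit recursion. They leave open the value of the radius of convergence $r_0$ of \eqref{eq:K}, and whether there is any power series for $\rho\le-1$.

We give an expansion that is valid for all $\rho<1$, and we raise the bound on $r_0$ from $1/3$ to $5/6$. Both results come from continuing $\lambda_\rho$ far into the complex plane. In the left half-plane we show that the persistence probabilities themselves have no zeros. In the right half-plane we isolate the relevant eigenvalue by an indefinite quadratic form.

Section \ref{sec:cont} states the continuation theorem and Section \ref{sec:series} the two expansions. Earlier work is discussed in Section \ref{sec:related}. The proofs are in Section \ref{sec:proofs}, apart from some elementary estimates, which are collected in Appendix \ref{app}.

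\section{Results}

\subsection{Analytic continuation of the persistence exponent}\label{sec:cont}

We first recall the operator of \cite{AK}. Let $\gamma$ be the standard Gaussian measure, and let $\eta_0=1$, $\eta_1=x$, $\eta_2=(x^2-1)/\sqrt2,\dots$ be the orthonormal Hermite polynomials. We work in the complex Hilbert space $\mathcal H=L^2([0,\infty),2\gamma)$ and write $f_n:=\langle f,\eta_n\rangle$. Even and odd extension to $\R$ show that \emph{each} of the families $(\eta_n)_{n\text{ even}}$ and $(\eta_n)_{n\text{ odd}}$ is an orthonormal basis of $\mathcal H$.

\begin{definition}
For $\rho\in\C$ with $|\rho|<1$ and $f\in\mathcal H$, let
\[M_\rho f:=\frac12\sum_{n=0}^\infty\rho^nf_n\eta_n.\]
\end{definition}

These operators are compact, depend holomorphically on $\rho$, and satisfy $\|M_\rho\|\le1$. For $-1<\rho<1$ the limit $\lambda_\rho$ exists and is the largest eigenvalue of $M_\rho$ \cite[Theorem 1]{AK}. In that case $M_\rho$ is self-adjoint and has a strictly positive kernel, by Mehler's formula. The largest eigenvalue is therefore simple, and $\lambda_\rho$ is real-analytic on $(-1,1)$.

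We also need the lens
\[\LL:=\{\rho\in\C: 2|\Im\rho|<1-|\rho|^2\}=\{\rho\in\C:|\rho|<1,\ |2\rho|<|1+\rho^2|\}.\]
It is convex and has its two corners at $\pm1$.

\begin{theorem}\label{thm:cont}
The limit $\lambda_\rho$ exists for all $\rho<1$. It is the restriction of a function $\lambda$ that is holomorphic on a domain containing
\[\{\Re\rho<0\}\ \cup\ \{|\rho|\le 5/6\}\ \cup\ \LL.\]
In the half-plane $\Re\rho<0$ this function has no zeros and satisfies
\begin{equation}\label{eq:sym}
\lambda(1/\rho)=-\rho\,\lambda(\rho).
\end{equation}
It cannot be continued from this half-plane to a neighbourhood of $i$ or $-i$.
\end{theorem}

\subsection{Series expansions for the persistence exponent}\label{sec:series}

Our main result covers the whole range of $\rho$.

\begin{theorem}\label{thm:whole}
There are real numbers $L_n$ such that
\[\lambda_\rho=\frac1{\sqrt{1+\rho^2}}\sum_{n=0}^\infty L_n\Big(\frac{2\rho}{1+\rho^2}\Big)^n\qquad\text{for every }\rho\in(-\infty,1).\]
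The radius of convergence of $\sum_nL_na^n$ is exactly $1$.
\end{theorem}

One obtains $L_n$ from $K_0,\dots,K_n$ by multiplying \eqref{eq:K} by $\sqrt{1+\rho^2}$ and substituting $\rho=a/(1+\sqrt{1-a^2})$. For example,
\[L_0=\frac12,\quad L_1=\frac1{2\pi},\quad L_2=\frac1{16}+\frac1{4\pi}-\frac1{2\pi^2},\quad L_3=\frac1{3\pi}-\frac3{4\pi^2}+\frac1{\pi^3}.\]
So the recursion of \cite{AK} yields a convergent series for every value of the exponent. For the expansion in $\rho$ itself we prove the following.

\begin{theorem}\label{thm:radius}
We have $5/6<r_0\le1$, and \eqref{eq:K} holds on $(-r_0,r_0)$. Moreover,
\[\lambda_\rho=-\sum_{n=0}^\infty K_n\rho^{-n-1}\qquad\text{for }\rho\le-6/5.\]
\end{theorem}

\begin{remark}
We do not determine $r_0$, and whether $r_0=1$ remains open. The number $5/6$ comes from the estimates in Lemma \ref{lem:crit} and has no intrinsic meaning.
\end{remark}

\subsection{Related work and discussion}\label{sec:related}

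The closest earlier work is \cite{AK}. We know of no later improvement of its bound $1/3$. For Gaussian MA(1)-processes, an analogous series with radius larger than $0.332$ is obtained in \cite{ABDKP}.

Majumdar, Bray and Ehrhardt \cite{MBE} studied the present eigenvalue problem by formal expansions and numerical methods. The symmetry \eqref{eq:sym} for real $\rho$ is due to them (see also \cite{EBM}), and the variable $2\rho/(1+\rho^2)$ occurs in their matrix formulation. What is new here is the continuation and the convergence of the series.

General results on the existence of persistence exponents can be found in \cite{AMZ,HKW}. Identities linking the parameters $\rho$ and $1/\rho$ for general innovations, and exact formulas for uniform ones, are proved in \cite{ABRS}. The limit $\rho\uparrow1$ for stable innovations is studied in \cite{MS}.

Our proofs borrow several classical ideas. Deducing analyticity of a growth rate from the absence of zeros is the method of Yang and Lee \cite{YL}. Controlling a function through a monotone boundary argument is familiar from the work of Thorin and Bondesson \cite{Bon}, and we propagate this monotonicity by total positivity \cite{Kar}. Lemma \ref{lem:inertia} is a case of the inertia theorem, see \cite{OS} for matrices; we include its short proof.

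\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results of Section \ref{sec:cont}}

We treat in turn the left half-plane, the right half of the disc of radius $5/6$, and the part of $\LL$ near $1$.

\subsubsection*{The left half-plane}

Let $\C_+:=\{u\in\C:\Re u>0\}$. For $c_1,\dots,c_N\in\C_+$ put
\[I_N(c_1,\dots,c_N):=\int_{[0,\infty)^N}\exp\Big(-\sum_{j=1}^Nc_jx_j^2-2\sum_{j=1}^{N-1}x_jx_{j+1}\Big)\di x.\]

\begin{lemma}\label{lem:zero}
Fix $c_1,\dots,c_{N-1}\in\C_+$. The function $F_N(u):=I_N(c_1,\dots,c_{N-1},u)$ has no zeros in $\C_+$. A continuous branch of $\arg F_N(u)$ is non-increasing in $\Im u$ and takes its values in a closed interval of length $\pi/2$.
\end{lemma}

\begin{proof}
The claim holds for $F_1(u)=\frac12\sqrt{\pi/u}$. Assume it for $F_N$, fix $c_N\in\C_+$, and set $f(s):=F_N(c_N+s)$. This function is bounded and continuous on $\overline{\C_+}$.

Integrating $e^{-2xy}=\pi^{-1/2}x\int_0^\infty e^{-sy^2-x^2/s}s^{-3/2}\di s$ against $e^{-ux^2}$ gives
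\[\int_0^\infty e^{-ux^2-2xy}\di x=\frac1{2\sqrt\pi}\int_0^\infty\frac{e^{-sy^2}\di s}{\sqrt s\,(1+us)},\qquad u>0,\ y\ge0.\]
Hence, first for $u>0$ and then by continuation for all $u\in\C_+$,
\begin{equation}\label{eq:rec}
F_{N+1}(u)=\frac{g(1/u)}{2\sqrt{\pi u}},\qquad g(\zeta):=\int_0^\infty\frac{f(v\zeta)\di v}{\sqrt v\,(1+v)}.
\end{equation}
The function $g$ is holomorphic in $\C_+$ and continuous on $\overline{\C_+}$. The values of $f$ are non-zero and lie in a closed sector of opening $\pi/2$. The values of $g$ are therefore non-zero and lie in the same sector. In particular, $F_{N+1}$ has no zeros.

For $y>0$ we have $g(iy)=\sqrt y\int_0^\infty f(it)\,t^{-1/2}(y+t)^{-1}\di t$. For $0<y_1<y_2$, symmetrizing the double integral yields
\[\Im\big(g(iy_2)\overline{g(iy_1)}\big)=\iint_{0<t_1<t_2}\Im\big(f(it_2)\overline{f(it_1)}\big)\sqrt{\frac{y_1y_2}{t_1t_2}}\,\frac{(y_2-y_1)(t_2-t_1)}{\prod_{j,k=1}^2(y_j+t_k)}\di t_1\di t_2.\]
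By the induction hypothesis the integrand is non-positive. So $\arg g(iy)$ is non-increasing on $(0,\infty)$. Applying this to $\overline{f(\bar s)}$ shows that it is also non-increasing on $(-\infty,0)$.

By \eqref{eq:rec}, $\arg F_{N+1}$ is bounded and harmonic. It is thus the Poisson integral of its boundary values
\[k(y)=-\tfrac\pi4\operatorname{sgn}y+\arg g(-i/y),\qquad y\ne0.\]
The function $k$ is non-increasing on both half-lines. Also $k(0+)\le k(0-)$, because $\arg g$ varies by at most $\pi/2$. Finally, $k(-\infty)-k(+\infty)=\pi/2$ by the continuity of $g$ at $0$. So $k$ is non-increasing on $\R$, with values in an interval of length $\pi/2$. Its Poisson integral inherits both properties.
\end{proof}

For $c>0$ let $T_c$ be the Hilbert--Schmidt operator on $L^2([0,\infty),\mathrm dx)$ with kernel $e^{-c(x^2+y^2)/2-2xy}$. By Jentzsch's theorem, its largest eigenvalue $\Lambda(c)$ is simple, exceeds all others in modulus, and has a positive normalized eigenfunction $f_c$.

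\begin{lemma}\label{lem:left}
The function $\Lambda$ extends to a holomorphic function without zeros on $\C_+$. It does not extend holomorphically to a neighbourhood of $0$. For every $\rho<0$ the limit $\lambda_\rho$ exists, and
\begin{equation}\label{eq:Lambda}
\lambda_\rho=(-\pi\rho)^{-1/2}\,\Lambda(-\rho-1/\rho).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:zero}, the function $I_N(c,\dots,c)$ has a holomorphic $N$-th root on $\C_+$ that is positive for $c>0$. Its modulus is at most $\frac12\sqrt{\pi/\Re c}$. For $c>0$ we have $I_N(c,\dots,c)=\langle T_c^{N-1}\chi,\chi\rangle$ with $\chi(x)=e^{-cx^2/2}$, so the roots converge to $\Lambda(c)$. The theorems of Vitali and Hurwitz give the first claim.

Let $\rho<0$ and $c=-\rho-1/\rho$. Scaling all variables in the density of $(X_0,\dots,X_N)$ by $\sqrt{2/|\rho|}$ gives
\[p_N=(-\pi\rho)^{-(N+1)/2}I_{N+1}(c,\dots,c,-1/\rho).\]
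Lemma \ref{lem:zero} and the gradient estimate for bounded harmonic functions show that $|F_{N+1}'(u)/F_{N+1}(u)|\le C/\Re u$, with an absolute constant $C$. Replacing the last argument $-1/\rho$ by $c$ therefore changes $\log I_{N+1}$ by an amount bounded in $N$. This proves \eqref{eq:Lambda}.

Suppose that $\Lambda$ extends holomorphically to $0$. Since $\Lambda$ is non-increasing, both $\Lambda$ and $1/\Lambda$ are then bounded on $(0,1]$. So is
\[-\Lambda'(c)/\Lambda(c)=\int_0^\infty x^2f_c(x)^2\di x,\]
where we used the first-order perturbation formula. By Cauchy--Schwarz $\|f_c\|_1$ is bounded, and by the eigenvalue equation so is $\|f_c\|_\infty$. Hence there are $R,\delta>0$ such that $\int_0^Rf_c^2\ge1/2$ and $\int_0^Rf_c\ge\delta$ for all $c\in(0,1]$.

The eigenvalue equation also shows that $f_c$ is decreasing. For $x\ge1/R$ we get $\int_0^{1/x}f_c\ge\delta/(Rx)$, and thus
\[f_c(x)\ge\frac{e^{-cx^2/2-R^2/2-2}}{\Lambda(c)}\cdot\frac{\delta}{Rx}.\]
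This forces $\int x^2f_c^2\to\infty$ as $c\downarrow0$, a contradiction.
\end{proof}

\subsubsection*{Isolating one eigenvalue}

For a real unit vector $\psi\in\mathcal H$ let $Jf:=2\langle f,\psi\rangle\psi-f$.

\begin{definition}
A pair $(m,s)\in\C\times\R$ separates at $\rho$, with respect to $\psi$, if there is $\delta>0$ such that
\begin{equation}\label{eq:sep}
Q(f):=\Re\langle(2mM_\rho-s)f,Jf\rangle\ge\delta\|f\|^2\qquad\text{for all }f\in\mathcal H.
\end{equation}
\end{definition}

This condition is open in $(m,s,\rho)$ and convex in $(m,s)$.

\begin{lemma}\label{lem:inertia}
If $(m,s)$ separates at $\rho$, then $M_\rho$ has exactly one eigenvalue $z$ with $\Re(2mz)>s$, and $z$ is algebraically simple. If separating pairs are chosen continuously on an open set of values of $\rho$, then $z$ is holomorphic on that set.
\end{lemma}

\begin{proof}
Let $S_t:=(1-t)(2mM_\rho-s)+tJ$ for $t\in[0,1]$. Since $\langle f,Jf\rangle$ is real, we have $\Re\langle J(S_t-iy)f,f\rangle\ge\min(\delta,1)\|f\|^2$ for all $y\in\R$. By the Lax--Milgram lemma, no $S_t$ has spectrum on the imaginary axis. The Riesz projection of $S_t$ for the right half-plane is thus norm-continuous in $t$ and has constant rank. For $S_1=J$ this rank is one, which proves the first claim.

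A simple eigenvalue has a local holomorphic continuation \cite[Chapter VII, \S1]{Kato}. By continuity this continuation still satisfies $\Re(2mz)>s$, so it is the selected eigenvalue.
\end{proof}

Write $m\rho^n=u_n+iv_n$ with $u_n,v_n\in\R$, and $f=\alpha\psi+g$ with $g\perp\psi$. Then $Jf=\alpha\psi-g$, and the definition of $M_\rho$ gives
\begin{equation}\label{eq:Q}
Q(f)=\Big(\sum_nu_n\psi_n^2-s\Big)|\alpha|^2+s\|g\|^2-\sum_nu_n|g_n|^2-2\Im\Big(\bar\alpha\sum_nv_n\psi_ng_n\Big).
\end{equation}
We will split the term $s\|g\|^2$ between the two bases, using
\[\|g\|^2=\sum_{n\text{ even}}|g_n|^2=\sum_{n\text{ odd}}|g_n|^2.\]

\subsubsection*{The half-disc}

Here we take $\psi=\eta_0$. For odd $n$ let $b_n:=\langle\eta_0,\eta_n\rangle$. All sums involving $b_n$ run over odd $n$. Integration by parts with Hermite's equation gives
\begin{equation}\label{eq:overlap}
(n-k)\langle\eta_k,\eta_n\rangle=\sqrt{2/\pi}\,\eta_k(0)\eta_n'(0)=\eta_k(0)\,nb_n,\qquad k\text{ even},\ n\text{ odd}.
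\end{equation}
As $\eta_n'(0)^2=(n!!)^2/n!$, it follows that $\sum b_n^2r^n=\frac2\pi\arcsin r$. In particular,
\[b_1^2=\frac2\pi,\qquad b_3^2=\frac1{3\pi},\qquad b_5^2=\frac3{20\pi},\qquad\sum_{n\ge7}b_n^2<0.21.\]

\begin{lemma}\label{lem:crit}
Let $r=|\rho|\in(0,1)$, $|m|=1$, $w\in\{0,\frac34\}$ and $\sigma\in\R$. Assume that
\begin{equation}\label{eq:side}
\sigma>u_2,\qquad\sigma\ge\max(u_4,r^6),\qquad u_1>\max(u_3,r^5),
\end{equation}
and that $A>B+C$, where
\begin{align*}
A&:=u_0-\Big(1-\frac2\pi\Big)u_1-\sigma+\frac{u_3}{3\pi}-\sum_{n\ge5}b_n^2r^n,\\
B&:=\frac{(v_3+(2w-1)v_1)^2}{3\pi(u_1-u_3)},\\
C&:=v_1^2\bigg(\frac{3(1-4w/3)^2}{20\pi(u_1-r^5)}+\frac{0.21(1-w)^2}{u_1-r^7}+\frac{w^2}{2(\sigma-u_2)}\bigg).
\end{align*}
Then $(m,s)$ separates at $\rho$ with respect to $\eta_0$ for some $s$.
\end{lemma}

\begin{proof}
Take $s=\sigma+u_1+\eps$ with $0<\eps<A-B-C$. Since $g\perp\eta_0$, we have $g_0=0$ and $\sum b_ng_n=0$. By \eqref{eq:side},
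\[s\|g\|^2-\sum_nu_n|g_n|^2\ge\eps\|g\|^2+q,\qquad q:=(\sigma-u_2)|g_2|^2+\sum_{n\ge3\text{ odd}}(u_1-u_n)|g_n|^2.\]

The form $q$ does not contain $g_1$, so we eliminate $g_1$ from the last term of \eqref{eq:Q}. By \eqref{eq:overlap} with $k=2$,
\[g_2=-\frac1{\sqrt2}\sum_{n\ge1}\frac{n}{n-2}b_ng_n=-\sqrt2\sum_{n\ge1}\frac{b_ng_n}{n-2}.\]
Solve this identity and $\sum b_ng_n=0$ for $b_1g_1$, and average the two results with weights $w$ and $1-w$. This gives
\[b_1g_1=\frac{wg_2}{\sqrt2}+\sum_{n\ge3}t_nb_ng_n,\qquad t_n:=\frac w{n-2}-(1-w).\]
Cauchy--Schwarz now yields $|\sum v_nb_ng_n|^2\le\Delta q$, where
\[\Delta:=\frac{w^2v_1^2}{2(\sigma-u_2)}+\sum_{n\ge3}b_n^2\frac{(v_n+t_nv_1)^2}{u_1-u_n}.\]
Since $2|\alpha|\sqrt{\Delta q}\le\Delta|\alpha|^2+q$ and $\sum b_n^2=1$, formula \eqref{eq:Q} gives
\begin{equation}\label{eq:Qlow}
Q(f)\ge\Big(u_0-\sigma-\sum_{n\ge3}b_n^2(u_1-u_n)-\Delta-\eps\Big)|\alpha|^2+\eps\|g\|^2.
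\end{equation}

For $n\ge5$ we have $v_n^2=(r^n+u_n)(r^n-u_n)$ and $u_1-u_n=(r^n-u_n)+(u_1-r^n)$. Cauchy--Schwarz therefore shows that
\[(u_1-u_n)+\frac{(v_n+t_nv_1)^2}{u_1-u_n}\le u_1+r^n+\frac{t_n^2v_1^2}{u_1-r^n}.\]
Finally, $t_3=2w-1$, $t_5=4w/3-1$, and $|t_n|\le1-w$ for $n\ge7$. So the coefficient of $|\alpha|^2$ in \eqref{eq:Qlow} is at least $A-B-C-\eps>0$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $E:=\{|\rho|\le5/6,\ \Re\rho\ge0\}$. Separating pairs with respect to $\eta_0$ can be chosen continuously on a neighbourhood of $E$.
\end{lemma}

\begin{proof}
Appendix \ref{app} shows that every $\rho\in\partial E$ has a separating pair with $\Re m>0$. By openness and convexity, a partition of unity gives a continuous choice on $\partial E$, still with $\Re m>0$. After division by $|m|$ it has the form $(e^{i\theta},s)$ with continuous real functions $\theta$ and $s$. By compactness, $\delta$ in \eqref{eq:sep} can be taken uniform.

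By the Walsh--Lebesgue theorem, real parts of polynomials are uniformly dense in $C(\partial E,\R)$. Choose a polynomial $P$ with $\Im P$ close to $\theta$. Then $(e^P,e^{\Re P}s)$ separates on $\partial E$. Next choose a polynomial $R$ with $\Re R$ close to $e^{\Re P}s$. Then $(e^P,\Re R)$ separates on $\partial E$, with a uniform constant $\delta'$.

For each $f$ the function
\[\rho\mapsto\Re\big\langle(2e^{P(\rho)}M_\rho-R(\rho))f,Jf\big\rangle\]
is harmonic in the unit disc. It equals $Q(f)$ for the pair $(e^P,\Re R)$, since $\langle f,Jf\rangle$ is real. It is at least $\delta'\|f\|^2$ on $\partial E$, and hence on $E$. So this pair separates on $E$, and by openness on a neighbourhood of $E$.
\end{proof}

\subsubsection*{The corner of the lens}

Near $\rho=1$ we take $\psi=\eta_1$ instead. For $|\rho|<1$ write
\[\frac{1+\rho}{1-\rho}=H+iY,\qquad D:=(H+1)^2+Y^2.\]
Then $\LL$ corresponds to the sector $|Y|<H$, and
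\begin{equation}\label{eq:coord}
\Re\rho=1-\frac{2(H+1)}D,\qquad\Im\rho=\frac{2Y}D,\qquad\tau:=1-|\rho|^2=\frac{4H}D.
\end{equation}

\begin{lemma}\label{lem:corner}
On $\LL\cap\{H>4\}$, separating pairs $(1,s)$ with respect to $\eta_1$ can be chosen continuously.
\end{lemma}

\begin{proof}
Let $\kappa:=2/(H+2)$, so that $\kappa<1/3$. Note that $(H+1)^2\le D\le2H^2+2H+1$. We first claim that
\begin{equation}\label{eq:gap}
\Re(\rho-\rho^n)\ge\kappa\qquad\text{for all odd }n\ge3.
\end{equation}

By \eqref{eq:coord} we have $\kappa\le\tau\le1$ and $\Re\rho\ge1-5\tau/8$. For $n\ge5$ it follows that
\[\Re(\rho-\rho^n)\ge1-\tfrac58\tau-(1-\tau)^2=\tau\big(\tfrac{11}8-\tau\big)\ge\min\big(\tau,\tfrac38\big)\ge\kappa.\]
For $n=3$ we have
\[\Re(\rho-\rho^3)=(\Re\rho)\big(\tau+4(\Im\rho)^2\big)=\frac4D\Big(1-\frac{2(H+1)}D\Big)\Big(H+4-\frac{4(H+1)^2}D\Big).\]
For fixed $H$ this is a product of positive affine functions of $1/D$, hence log-concave in $1/D$. It suffices to check the two extreme values of $D$. There \eqref{eq:gap} becomes, respectively,
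\[H^3-H^2-7H-1\ge0,\qquad16H^5+12H^4-44H^3-44H^2-10H-1\ge0.\]
Both inequalities hold for $H\ge4$, which proves the claim.

Next we use a special case of Julia's lemma:
\[\Re\frac{1+\rho^n}{1-\rho^n}=\frac1n\sum_{\omega^n=1}\Re\frac{1+\omega\rho}{1-\omega\rho}\ge\frac Hn.\]
Equivalently, $|1-\rho^n|^2/\Re(1-\rho^n)\le2n/(n+H)$. For even $n$, the $\psi_n$ are the Hermite coefficients of $|x|$ in $L^2(\R,\gamma)$. The derivative of $|x|$ has norm one, so $\sum_{n\text{ even}}n\psi_n^2=1$. Moreover $\psi_4\ne0$ by \eqref{eq:overlap}. Therefore
\[S:=\sum_{n\ge2\text{ even}}\psi_n^2\frac{|1-\rho^n|^2}{\Re(1-\rho^n)}\le\sum_{n\ge2\text{ even}}\frac{2n\psi_n^2}{n+H}<\kappa.\]

Take $m=1$, $\eps=(\kappa-S)/2$ and $s=1+(\Re\rho-\kappa+\eps)$. These depend continuously on $\rho$. We have $g_1=0$, and $\psi_n=0$ for odd $n\ge3$. By \eqref{eq:Q} and \eqref{eq:gap},
\begin{align*}
Q(f)\ge{}&(\kappa-\eps)|\alpha|^2+\eps\|g\|^2\\
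&+\sum_{n\ge2\text{ even}}\Big((1-u_n)\big(|g_n|^2-\psi_n^2|\alpha|^2\big)-2|\alpha v_n\psi_ng_n|\Big).
\end{align*}
Minimizing each summand over $|g_n|$ shows that the sum is at least $-S|\alpha|^2$. Hence $Q(f)\ge\eps\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $U_1:=\{\Re\rho<0\}$. The map $\rho\mapsto-\rho-1/\rho$ sends $U_1$ into $\C_+$. By Lemma \ref{lem:left}, formula \eqref{eq:Lambda} defines a holomorphic extension of $\lambda_\rho$ to $U_1$ without zeros, and this extension satisfies \eqref{eq:sym}. The same map sends $\pm i$ to $0$ and is locally biholomorphic there. So no continuation to $\pm i$ exists.

Lemmas \ref{lem:inertia} and \ref{lem:half} give a holomorphic simple eigenvalue of $M_\rho$ on a convex open neighbourhood $U_2$ of $E$ in the unit disc. The only simple eigenvalue of $M_0$ is $1/2$. So this function equals $\lambda_\rho$ for small real $\rho$, and by real-analyticity on all of $U_2\cap\R$.

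Lemmas \ref{lem:inertia} and \ref{lem:corner} give a holomorphic eigenvalue on the convex open set $U_3:=\LL\cap\{H>4\}$. It is the eigenvalue with the largest real part, so it equals $\lambda_\rho$ on $U_3\cap\R=(3/5,1)$.

The sets $U_1\cap U_2$ and $U_2\cap U_3$ are convex and contain real intervals, while $U_1\cap U_3$ is empty. By the identity theorem the three functions define one holomorphic function on $U_1\cup U_2\cup U_3$.

It remains to see that this union contains $\LL$. Let $\rho\in\LL$ with $\Re\rho\ge0$ and $H\le4$. Then $2H^2>H^2+Y^2\ge1$, so $H\in[\frac18,4]$ and $D\le2H^2+2H+1\le\frac{41}4H$. By \eqref{eq:coord}, $|\rho|^2\le\frac{25}{41}<\frac{25}{36}$. Thus $\rho\in E$.
\end{proof}

\subsection{Proofs of the results of Section \ref{sec:series}}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
The map $a=2\rho/(1+\rho^2)$ takes $\LL$ conformally onto the unit disc, with inverse $\rho=a/(1+\sqrt{1-a^2})$. By Theorem \ref{thm:cont},
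\[\mu(a):=\sqrt{1+\rho^2}\,\lambda(\rho)\]
is holomorphic for $|a|<1$. Its Taylor series $\sum L_na^n$ has real coefficients and gives the asserted formula for $-1<\rho<1$. For $\rho<0$, both $a$ and $\sqrt{1+\rho^2}\,\lambda_\rho$ are invariant under $\rho\mapsto1/\rho$, by \eqref{eq:sym}. So the formula also holds for $\rho<-1$.

The value $\rho=-1$ corresponds to the boundary point $a=-1$. On $\LL\cap\{\Re\rho\ge0\}$ the number $\lambda(\rho)$ is an eigenvalue of $M_\rho$, so $|\lambda(\rho)|\le1$. The rest of $\LL$ has compact closure in $U_1\cup U_2$. Hence $\mu$ is bounded on the disc, and $L_n\to0$ by Parseval's identity.

By \eqref{eq:Lambda} we have $\mu(a)=\sqrt{c/\pi}\,\Lambda(c)$ with $c=-2/a$ when $\Re a<0$. So $\mu$ is regular at $a=-1$, with value $\sqrt2\,\lambda_{-1}$. A theorem of Fatou \cite[\S7.31]{Tit} states that a power series whose coefficients tend to zero converges at every point of the unit circle at which its sum is regular. Together with Abel's theorem, this gives the formula at $\rho=-1$.

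Finally, suppose that the radius of convergence exceeds $1$. For $0<\rho<1$,
\[1\ge\lambda_\rho\ge\langle M_\rho\eta_0,\eta_0\rangle=\tfrac12+\tfrac1\pi\arcsin\rho,\]
so $\mu(1)=\sqrt2$. Since $1-a=(1-\rho)^2/(1+\rho^2)$, we obtain as $\rho\uparrow1$
\[\lambda_\rho=\frac{\sqrt2+O((1-\rho)^2)}{\sqrt{1+\rho^2}}=1+\frac{1-\rho}2+O((1-\rho)^2).\]
This contradicts $\lambda_\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
By Theorem \ref{thm:cont}, $\lambda$ is holomorphic on a neighbourhood of $\{|\rho|\le5/6\}$, so $r_0>5/6$. If $r_0>1$, the series would continue $\lambda$ from the left half-plane to a neighbourhood of $i$, which is impossible. The identity \eqref{eq:K} extends to $(-r_0,r_0)$ by real-analyticity. The expansion in $1/\rho$ then follows from \eqref{eq:sym}.
\end{proof}

\begin{appendices}
\section{Estimates on the boundary of the half-disc}\label{app}

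We show that each $\rho\in\partial E$ has a separating pair with respect to $\eta_0$ with $\Re m>0$. At $\rho=0$ the pair $(1,\frac12)$ gives $Q(f)=\frac12\|f\|^2$. At all other points we check the hypotheses of Lemma \ref{lem:crit}. By complex conjugation we may assume $\Im\rho\ge0$.

Write $\rho=re^{3i\varphi}$ with $0^\circ\le\varphi\le30^\circ$, and take $m=e^{-i\varphi}$. Then
\[u_n=r^n\cos(3n-1)\varphi,\qquad v_n=r^n\sin(3n-1)\varphi.\]
For $r\le5/6$ we have
\[\sum_{n\ge5}b_n^2r^n=\frac2\pi\Big(\arcsin r-r-\frac{r^3}6\Big)<0.0353.\]

\subsection{The circular arc}

Let $r=5/6$ and put
\[h:=u_0-(1-\tfrac2\pi)u_1,\qquad d:=u_1-u_3,\qquad e:=|v_3+(2w-1)v_1|.\]
Differentiation shows that on $[0^\circ,30^\circ]$ the functions $h$ and $v_1$ increase, while $u_1$ and $u_2$ decrease. On $[0^\circ,8^\circ]$ the functions $d$ and $v_3-v_1\ge0$ increase as well. For $\varphi\ge8^\circ$ we bound $d$ and $e$ from the separate ranges of $u_1,u_3,v_1,v_3$. This gives the following bounds, each valid on the whole interval.

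\begin{center}\small
\begin{tabular}{c|cc|ccccccc}
$\varphi$ (degrees)&$w$&$\sigma$&$h\ge$&$u_1\ge$&$v_1\le$&$u_2\le$&$u_3\ge$&$d\ge$&$e\le$\\\hline
$[0,3]$&$0$&$.695$&$.697$&$.828$&$.088$&$.6945$&$.528$&$.254$&$.149$\\
$[3,5]$&$0$&$.671$&$.697$&$.820$&$.145$&$.6708$&$.443$&$.300$&$.228$\\
$[5,8]$&$0$&$.630$&$.697$&$.801$&$.230$&$.6294$&$.253$&$.377$&$.291$\\
$[8,13]$&$0$&$.533$&$.699$&$.748$&$.366$&$.532$&$-.141$&$.494$&$.350$\\
$[13,20]$&$0$&$.335$&$.702$&$.638$&$.536$&$.294$&$-.544$&$.778$&$.339$\\
$[20,23]$&$3/4$&$.335$&$.707$&$.578$&$.600$&$-.120$&$-.579$&$1.121$&$.498$\\
$[23,28]$&$3/4$&$.335$&$.710$&$.465$&$.691$&$-.293$&$-.579$&$.881$&$.306$\\
$[28,30]$&$3/4$&$.418$&$.713$&$.416$&$.722$&$-.531$&$-.417$&$.705$&$.157$
\end{tabular}
\end{center}

We have $r^5<0.402$ and $r^6<0.335$. Also $u_4<0.483$ in the first four rows, $u_4<0.297$ in the next three, and $u_4<0.418$ in the last. So \eqref{eq:side} holds throughout. Inserting the bounds into the definitions of $A$, $B$ and $C$ gives:

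\begin{center}\small
\begin{tabular}{c|cccccccc}
row&1&2&3&4&5&6&7&8\\\hline
$A\ge$&$.022$&$.037$&$.058$&$.115$&$.273$&$.275$&$.278$&$.215$\\
$B\le$&$.010$&$.019$&$.024$&$.027$&$.016$&$.024$&$.012$&$.004$\\
$C\le$&$.004$&$.011$&$.028$&$.079$&$.227$&$.239$&$.248$&$.205$
\end{tabular}
\end{center}

In each case $A>B+C$.

\subsection{The imaginary segment}

Let $\varphi=30^\circ$ and $0<r\le5/6$, and take $w=3/4$ and $\sigma=0.418$. Then
\[u_1=\frac r2,\quad u_2=-\frac{\sqrt3}2r^2,\quad u_3=-\frac{r^3}2,\quad u_4=\frac{\sqrt3}2r^4,\quad v_1=\frac{\sqrt3}2r,\quad v_3=-\frac{\sqrt3}2r^3.\]
Condition \eqref{eq:side} holds because $r^4<1/2$ and $u_4<0.418$. The quantity $A$ decreases in $r$, while
\[C=\frac34\bigg(\frac{0.21\,r}{16(\frac12-r^6)}+\frac{9r^2}{32(\sigma+\frac{\sqrt3}2r^2)}\bigg)\]
increases. Row 8 thus gives $A\ge0.215$ and $C\le0.205$. Finally,
\[B=\frac{r(\frac12-r^2)^2}{2\pi(1+r^2)}<\frac{0.051}{2\pi}<0.009,\]
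since the numerator attains its maximum on $[0,5/6]$ at $r^2=1/10$. Hence $A>B+C$ here too.
\end{appendices}

\end{document}
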